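\documentclass[a4paper,UKenglish]{lipics-v2021}

\title{Sparsity-Parameterised Dynamic Edge Colouring without a Vertex Partition}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Dynamic Edge Colouring without a Vertex Partition}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Dynamic graph algorithms}
\keywords{edge colouring, arboricity, dynamic algorithms}
\nolinenumbers
\hideLIPIcs

\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\begin{document}

\maketitle

\begin{abstract}
Christiansen, Rotenberg and Vlieghe proved that, in a graph undergoing edge insertions and deletions, a deterministic algorithm with polylogarithmic amortized update time can keep a proper colouring in which each edge $uv$ has a colour at most $\max\{\deg(u),\deg(v)\}+O(\alpha)$. Here $\alpha$ is the current arboricity. Their proof, like the independent one of Bhattacharya, Costa, Panski and Solomon, maintains a hierarchical partition of the vertices.

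We give a short, self-contained proof that needs neither this partition nor the potential function that pays for it. Each edge carries a counter, its rank. An uncoloured edge takes a free colour, takes the colour of an edge of smaller rank, or increments its own rank. Deletions reset the highest ranks on a fixed schedule, and one counting argument shows that the ranks stay small. We match the original insertion time and save a factor $\log\alpha$ on deletions. With other parameters, the same algorithm reduces the additive term to $(2+\epsilon)\alpha$.
\end{abstract}

\section{Introduction and related work}

A dynamic graph algorithm keeps a solution up to date while edges are inserted and deleted, ideally in polylogarithmic time per change. Here the solution is a \emph{proper edge colouring}: each edge holds a positive integer, its colour, and edges that meet at a vertex hold different colours.

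A graph of maximum degree $\Delta$ needs $\Delta$ colours, and $\Delta+1$ suffice by Vizing's theorem~\cite{Viz64}. Fast dynamic algorithms use more. Bhattacharya, Chakrabarty, Henzinger and Nanongkai~\cite{BCHN18} maintain a greedy $2\Delta-1$ colouring in $O(\log\Delta)$ time. With randomisation, Duan, He and Zhang~\cite{DHZ19} and Christiansen~\cite{Chr23} reach $(1+\epsilon)\Delta$ colours in polylogarithmic time. Ghaffari and Peng~\cite{GP26} do so in $\operatorname{poly}(1/\epsilon)$ expected time against an oblivious adversary, when $\Delta$ is large enough in terms of $\epsilon$.

Sparse graphs allow fewer colours. Let $\alpha$ be the current arboricity, and write $\Delta(uv)=\max\{\deg(u),\deg(v)\}$. The main theorem of Christiansen, Rotenberg and Vlieghe~\cite{CRV24} is a deterministic algorithm that maintains a \emph{$\Delta(uv)+O(\alpha)$ colouring}, meaning that this quantity bounds the colour of each edge $uv$. Its running time is given in Table~\ref{tab:soa}. Independently, Bhattacharya, Costa, Panski and Solomon~\cite{BCPS24} obtained $\Delta+(4+\epsilon)\alpha$ colours. Later work has studied the number of recoloured edges. Given a bound $\alpha$ on the arboricity, Sadeh and Kaplan~\cite{SK26} use $\Delta+(2+\epsilon)\alpha$ colours and recolour $O(\epsilon^{-1}\log n)$ edges per insertion, but in time linear in the size of the graph. Kaplan, Naori and Sadeh~\cite{KNS26} treat forests.

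The proofs in~\cite{CRV24,BCPS24} are the simplest we know for polylogarithmic update time. Both rest on the dynamic vertex partition of Bhattacharya, Henzinger, Nanongkai and Tsourakakis~\cite{BHNT15}, which is extended in~\cite{CRV24} and used in several copies, as a black box, in~\cite{BCPS24}. In that structure every vertex has a level, groups its neighbours by level, and obeys an upper and a lower degree constraint. A vertex that breaks a constraint moves, which may force its neighbours to move in turn. A potential with vertex terms and edge terms bounds this process. The colouring and its search structures must then be kept consistent with the moves.

\subparagraph{Our contribution.}
We prove the theorem of~\cite{CRV24} without this machinery (Theorem~\ref{thm:main}). We put ranks on the edges, and we never restore any degree constraint. A rank goes up only when we are trying to colour that very edge and fail. Ranks go down only in periodic resets, which look at nothing but the number of edges of each rank. No change of rank is propagated to neighbouring edges.

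The heart of the proof is Lemma~\ref{lem:decay}, a double count of the edges that have recently had a high rank. It bounds the ranks in terms of the current arboricity, and this controls both the colours and the running time. What remains of the amortized analysis is that a bounded counter can be incremented only so often between two resets.

\begin{table}[ht]
\centering
\small
\def\arraystretch{1.5}
\begin{tabular}{|c|c|c|r|}
\hline
Palette size & Insertion & Deletion & Reference\\ \hline
$\Delta+(4+\epsilon)\alpha$ & $O(\log^6 n)$ & $O(\log^6 n)$ & \cite{BCPS24}\\ \hline
$\Delta(uv)+O(\alpha)$ & $O(\tau)$ & $O(\tau\log n\log\alpha)$ & \cite{CRV24}\\ \hline
$\Delta(uv)+24\alpha$ & $O(\tau)$ & $O(\tau\log n)$ & Theorem~\ref{thm:main}\\
$\Delta(uv)+(2+\epsilon)\alpha$ & $O(\tau)$ & $O(\tau\log n)$ & Theorem~\ref{thm:constants}\\ \hline
\end{tabular}
\vspace{.5em}
\caption{Deterministic algorithms that adapt to the current degrees and arboricity. Times are amortized, $\epsilon>0$ is a constant, and $\tau=\log n\log\alpha_{\max}\log\Delta_{\max}$, with maxima taken over the update sequence.}
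\label{tab:soa}
\end{table}

\subparagraph{Borrowed ideas.}
Passing a colour conflict down a hierarchy is the idea of~\cite{CRV24,BCPS24}. From~\cite{CRV24} we also keep the treatment of decreasing degrees (Lemma~\ref{lem:degree}) and the use of thresholds that double every $\Theta(\log n)$ levels, which goes back to Henzinger, Neumann and Wiese~\cite{HNW20}. The search for a free colour is from~\cite{BCHN18}. Paying for work by raising edge levels is familiar from dynamic connectivity~\cite{HLT01}, and guiding evictions by increasing labels from Khosla's allocation algorithm~\cite{Kho13}. Answering deletions by occasional partial rebuilds is used in dynamic set cover~\cite{AAGPS19,BHN19}, and our schedule is the binary counter of Bentley and Saxe~\cite{BS80}. What we add is the rule for the ranks and the proof that these resets suffice for it.

\subsection{Notations}

The graph $G=(V,E)$ is simple, has a fixed set of $n\ge2$ vertices, and starts without edges. Its \emph{arboricity} $\alpha$ is the least number of forests that cover $E$. We only use that any $U\subseteq V$ spans at most $\alpha|U|$ edges.

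The symbols $\deg$, $\Delta$, $\Delta(e)$ and $\alpha$ refer to the current graph, including any edges that are temporarily uncoloured. The largest values of $\Delta$ and $\alpha$ over the update sequence are $\Delta_{\max}$ and $\alpha_{\max}$. The colour of an edge $e$ is stored explicitly and denoted $c(e)$. In running times, $\log x$ stands for $\max\{1,\log_2x\}$.

\subsection{Palettes}

A \emph{palette} is a set of colours. We need the binary search of~\cite{BCHN18}, in the form used in~\cite{CRV24}, and we include its proof.

\begin{lemma}[Palettes]
\label{lem:palettes}
Palettes contained in $[1,M]$ can be stored, without knowing $M$, so that the following take $O(\log M)$ time: inserting, removing or looking up a colour, and, for palettes $A,B$ with $|A|+|B|<M$, finding a colour $\operatorname{Free}(A,B)\le|A|+|B|+1$ outside $A\cup B$.
\end{lemma}
\begin{proof}
Store a palette in a binary trie. The root represents an interval $[1,2^h]$, and the children of a node represent the two halves of its interval. Each node records how many colours of the palette lie in its interval, and empty subtrees are omitted. When a longer interval is needed, we add new roots on top. The height stays $O(\log M)$, which gives the first three operations.

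Call an interval $J$ \emph{open} if $|A\cap J|+|B\cap J|<|J|$. Extend the two tries to a common root interval longer than $|A|+|B|$; it is open. From an open interval, descend to its left half if that is open, and otherwise to its right half, which must then be open. We end at an open interval $\{\gamma\}$, so $\gamma\notin A\cup B$. The left halves that we skipped partition $[1,\gamma-1]$ and none is open, so $\gamma-1\le|A|+|B|$.
\end{proof}

\subsection{Roadmap}

Section~\ref{sec:main} contains the algorithm and the rest of the proof. The appendices are not needed for it. Appendix~\ref{app:constants} tunes the constant in front of $\alpha$, and Appendix~\ref{app:fixed} recovers the faster, non-adaptive bound that~\cite{CRV24} gives when $\alpha_{\max}$ is known.

\section{Dynamic \texorpdfstring{$\Delta(uv)+O(\alpha)$}{Delta(uv)+O(alpha)} colouring}
\label{sec:main}

\subsection{Data structure}

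Let $L=\lceil2\log_2n\rceil$, so that $|E|<n^2\le2^L$. For $i\ge0$, define the threshold
\[d_i=2^{\lfloor i/L\rfloor}.\]
Every edge $e$, coloured or not, has an integer \emph{rank} $r(e)\ge0$. Let $E_i$ be the set of edges of rank \emph{at least} $i$. Let $P(u)$ be the set of colours on the edges at $u$, and let $P_i(u)$ be the set of colours on the edges at $u$ of rank \emph{exactly} $i$. A vertex $u$ is \emph{$i$-light} if
\[|P_i(u)|<d_i\qquad\text{and}\qquad P_j(u)=\emptyset\ \text{ for all }j>i.\]
We store:
\begin{itemize}
\item for each rank, a doubly linked list of the edges of that rank, and its length;
\item for each vertex $u$, its degree and the palette $P(u)$, where each colour points to its edge;
\item for each vertex $u$, the non-empty palettes $P_i(u)$, in a balanced search tree with key $i$.
\end{itemize}
The search tree of $u$ has at most $\deg(u)$ keys, and Lemma~\ref{lem:call} shows that all colours are below $M=2\Delta_{\max}$. So testing whether a vertex is $i$-light, and assigning or erasing the colour of an edge, take $O(\log\Delta_{\max})$ time. We only change the rank of an edge while it is uncoloured, which just moves it to another list.

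\subsection{Recolouring an edge}

Algorithm~\ref{alg:colour} extends a proper partial colouring to one more edge $e$. At a light endpoint, $e$ avoids only the few colours of its own rank, and it may evict any other edge. If there is no light endpoint, $e$ is promoted.

\begin{algorithm}[ht]
\caption{Colour an uncoloured edge}
\label{alg:colour}
\begin{algorithmic}[1]
\Procedure{Colour}{$e$}
\State $i\gets r(e)$
\If{neither endpoint of $e$ is $i$-light}
  \State Set $r(e)\gets i+1$ and call \Call{Colour}{$e$}. \Comment{promotion}
\Else
  \State Write $e=uv$ where $u$ is $i$-light, and let $\gamma\gets\operatorname{Free}(P_i(u),P(v))$.
  \If{an edge $f$ at $u$ has colour $\gamma$}
    \State Uncolour $f$, set $c(e)\gets\gamma$ and call \Call{Colour}{$f$}. \Comment{eviction}
  \Else
    \State $c(e)\gets\gamma$
  \EndIf
\EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:call}
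When \textsc{Colour} assigns a colour to $e$, the colouring stays proper, the evicted edge (if any) has smaller rank than $e$, and we have $c(e)<2\Delta$ and
\begin{equation}
\label{eq:colour}
c(e)<\Delta(e)+d_{r(e)}.
\end{equation}
\end{lemma}
\begin{proof}
The colour $\gamma$ is unused at $v$, and it is unused at $u$ once $f$ is uncoloured. We have $r(f)\le i$ because $u$ is $i$-light, and $r(f)\ne i$ because $\gamma\notin P_i(u)$. As $e$ was uncoloured, $\gamma\le|P(v)|+|P_i(u)|+1\le\deg(v)+|P_i(u)|$, and $|P_i(u)|$ is smaller than both $\deg(u)$ and $d_i$.
\end{proof}

\subsection{Updating the ranks and full algorithm}

\subparagraph{Updates.}
Algorithm~\ref{alg:update} handles the updates. A new edge starts at rank $0$. The deletions are numbered $t=1,2,\dots$, and deletion $t$ resets the top ranks, touching at most $2b_t$ edges, where
\[b_t=\gcd(t,2^L).\]
It also recolours the few edges that may violate~\eqref{eq:colour} because a degree has dropped.

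\begin{algorithm}[ht]
\caption{Insert or delete an edge}
\label{alg:update}
\begin{algorithmic}[1]
\Procedure{Add}{$e$}
\State Add $e$ to $G$, uncoloured and with rank $0$, and call \Call{Colour}{$e$}.
\EndProcedure
\Procedure{Delete}{$xy$} \Comment{deletion number $t$}
\State Uncolour $xy$ and remove it from $G$. \label{line:remove}
\State Let $j\ge0$ be the least index with $|E_j|\le2b_t$. \label{line:choose}
\State Uncolour every edge of $E_j$ and set its rank to $j$. \label{line:reset} \Comment{reset}
\For{$z\in\{x,y\}$ and $g=0,\dots,L$}
  \State Uncolour the edge at $z$ of colour $\deg(z)+2^g$, if there is one. \label{line:probe}
\EndFor
\State Call \Call{Colour}{$e$} in turn for each edge $e$ uncoloured in lines~\ref{line:reset} and~\ref{line:probe}.
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Adapting to the degrees]
\label{lem:degree}
When an update ends, all edges are properly coloured and satisfy~\eqref{eq:colour}.
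\end{lemma}
\begin{proof}
Every edge of $G$ that is new or loses its colour is passed to \textsc{Colour}, so by Lemma~\ref{lem:call} we only need to check that~\eqref{eq:colour} persists while $e$ keeps its colour. During that time $r(e)$ is fixed. Hence~\eqref{eq:colour} can break only when a deletion at an endpoint $z$ of $e$ lowers $\Delta(e)$ by one, to the new value of $\deg(z)$. If it does break, then $c(e)=\deg(z)+d_{r(e)}$. Here $d_{r(e)}$ is a power of two, and $d_{r(e)}\le c(e)<2n\le2^L$. So line~\ref{line:probe} uncolours $e$.
\end{proof}

We now show that few edges have a high rank. A vertex needs $d_i$ edges of rank $i$ to get its first edge of higher rank. These edges may later be deleted, but a reset comes before there are enough deletions to matter. We regard lines~\ref{line:remove}--\ref{line:reset} as a single step. The next two statements then hold at every moment, also in the middle of an update.

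\begin{lemma}[Decay]
\label{lem:decay}
For every $i\ge0$, we have $|E_{i+1}|\le\dfrac{6\alpha}{d_i}\,|E_i|$.
\end{lemma}
\begin{proof}
Assume that $E_{i+1}\ne\emptyset$, and let $s\ge1$ be the present size of $E_i$. Let the \emph{phase} be the period from the last moment at which $E_{i+1}$ was empty until now. A reset with $j\le i$ empties $E_{i+1}$, so all resets in the phase have $j>i$. Therefore, during the phase, an edge leaves $E_i$ only by being deleted.

Let $b$ be the power of two with $s\le b<2s$; note that $b\le2^L$. The phase contains fewer than $b$ deletions. Otherwise, one of its last $b$ deletions has a number $t$ divisible by $b$. In line~\ref{line:choose} of that deletion we had $|E_i|\le s+b\le2b\le2b_t$, and so $j\le i$, a contradiction. Thus the set $F$ of edges that belonged to $E_i$ at some moment of the phase has size $|F|\le s+b-1\le3s$.

Let $U$ be the set of endpoints of the edges now in $E_{i+1}$, and let $u\in U$. Consider the first step of the phase that gave $u$ an edge in $E_{i+1}$. It was a promotion from rank $i$, so just before it $u$ was not $i$-light. As $u$ had no edge of rank above $i$, it had at least $d_i$ edges of rank $i$, and these are in $F$. Summing over $U$ gives $d_i|U|\le2|F|\le6s$. Finally, $|E_{i+1}|\le\alpha|U|$.
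\end{proof}

\begin{corollary}[Adapting to the arboricity]
\label{cor:rank}
Every edge $e$ has $d_{r(e)}<24\alpha$ and $r(e)=O(\log n\log\alpha)$.
\end{corollary}
\begin{proof}
Choose $g$ with $12\alpha\le2^g<24\alpha$. For each of the $L$ indices $i$ with $d_i=2^g$, Lemma~\ref{lem:decay} gives $|E_{i+1}|\le|E_i|/2$. So $|E_{(g+1)L}|\le|E|/2^L<1$. Hence $r(e)<(g+1)L$ and $d_{r(e)}\le2^g$.
\end{proof}

\begin{theorem}
\label{thm:main}
There is a deterministic algorithm that, knowing only $n$, maintains a proper edge colouring with $c(uv)<\Delta(uv)+24\alpha$ for every edge $uv$. After $O(n)$ initialisation, its amortized time is $O(\log n\log\alpha_{\max}\log\Delta_{\max})$ per insertion and $O(\log^2n\log\alpha_{\max}\log\Delta_{\max})$ per deletion.
\end{theorem}
\begin{proof}
The bound on the colours follows from Lemma~\ref{lem:degree} and Corollary~\ref{cor:rank}. By the corollary, all ranks stay below some $K=\Theta(\log n\log\alpha_{\max})$. Consider a sequence of $I$ insertions and $D$ deletions. A \emph{chain} is a call to \textsc{Colour} made by Algorithm~\ref{alg:update}, together with its recursive calls. At most $D/2^g$ deletions have $b_t=2^g$, so $\sum_tb_t\le(L+1)D$, and the number of chains is
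\[N\le I+\sum_{t=1}^{D}\bigl(2b_t+2(L+1)\bigr)\le I+4(L+1)D.\]

Each time an edge is inserted or reset, it starts a chain, and it is then promoted fewer than $K$ times until it is next reset. So there are at most $NK$ promotions. Along a chain, the rank of the edge being processed starts below $K$, rises by one at each promotion, and falls at each eviction (Lemma~\ref{lem:call}). A chain with $p$ promotions therefore has at most $K+p$ evictions. In particular all chains terminate, and together they make $O(NK)$ calls, each costing $O(\log\Delta_{\max})$.

A deletion also scans $O(K)$ list lengths to find $j$ and the lists that form $E_j$, looks up $2(L+1)$ colours, and uncolours $xy$ and one edge per chain. The total time is thus
\[O\bigl((N+D)K\log\Delta_{\max}\bigr)=O\bigl((I+D\log n)\log n\log\alpha_{\max}\log\Delta_{\max}\bigr).\qedhere\]
\end{proof}

\section{Conclusion}

A $\Delta(uv)+O(\alpha)$ colouring can be maintained without keeping a valid decomposition of the graph. It is enough to count how often each edge has failed to find a light endpoint, and to cut back the largest counts periodically.

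Our bounds are amortized: a single chain may contain many promotions, and a single reset may involve every edge. The argument therefore does not settle the question of worst-case update time raised in~\cite{CRV24}. We also do not know whether its deletions can be made as cheap as its insertions while adapting to the arboricity.

\appendix

\section{Constants}
\label{app:constants}

The constant in front of the arboricity is brought down to $8+\epsilon$ for the adaptive algorithm of~\cite{CRV24}, and it is $4+\epsilon$ in~\cite{BCPS24}. In both, a factor of two comes from the gap between the upper and the lower degree constraint of the partition. Our algorithm has no such gap.

\begin{theorem}
\label{thm:constants}
For every constant $\epsilon>0$, Theorem~\ref{thm:main} holds with $(2+\epsilon)\alpha$ in place of $24\alpha$.
\end{theorem}
\begin{proof}
Fix a rational $\delta\in(0,1]$ such that $q=1+\delta$ satisfies $2q^4\le2+\epsilon$. Use
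\[L=\lceil2\log_qn\rceil,\qquad d_i=\bigl\lceil q^{\lfloor i/L\rfloor}\bigr\rceil.\]
In line~\ref{line:choose} of Algorithm~\ref{alg:update}, replace $2b_t$ by $(1+1/\delta)b_t$. In line~\ref{line:probe}, replace $2^g$ by $\lceil q^g\rceil$. Since $q^L\ge n^2$, Lemmas~\ref{lem:call} and~\ref{lem:degree} hold as before.

In the proof of Lemma~\ref{lem:decay}, let $b$ be the least of $1,2,4,\dots$ with $b\ge\delta s$. Then $s+b\le(1+1/\delta)b$, so the phase again has fewer than $b$ deletions. As $b-1\le2\delta s$, we get $|F|\le q^2s$, and therefore
\[|E_{i+1}|\le\frac{2q^2\alpha}{d_i}\,|E_i|.\]
Choose $g$ with $2q^3\alpha\le q^g<2q^4\alpha$. As in Corollary~\ref{cor:rank}, $|E_{(g+1)L}|\le|E|/q^L<1$. By~\eqref{eq:colour}, every edge has
\[c(e)\le\Delta(e)+\lceil q^g\rceil-1<\Delta(e)+(2+\epsilon)\alpha.\]
The bounds on $L$, $K$ and the size of a reset grow by constant factors only, and so does the running time.
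\end{proof}

\section{Dynamic \texorpdfstring{$\Delta_{\max}+O(\alpha_{\max})$}{Delta max + O(alpha max)} colouring}
\label{app:fixed}

\begin{theorem}
If $\alpha_{\max}$ is known, a proper edge colouring with colours below $\Delta_{\max}+12\alpha_{\max}$ can be maintained deterministically in $O(\log n\log\Delta_{\max})$ amortized time per update.
\end{theorem}
\begin{proof}
Take $d_i=12\alpha_{\max}$ for all $i$. By Lemma~\ref{lem:call}, every colour ever assigned is small enough, so deletions need not recolour. We keep only lines~\ref{line:remove}--\ref{line:reset} of \textsc{Delete}, and a reset edge now retains its colour, which moves to the palettes $P_j$ of its endpoints.

The proof of Lemma~\ref{lem:decay} is unchanged, and gives $|E_{i+1}|\le|E_i|/2$ for all $i$. So all ranks are below $L$. Moreover, with sizes measured just before deletion $t$, its reset lowers the sum of the ranks by at most $\sum_{i>j}|E_i|\le|E_j|\le2b_t+1$. Each promotion is either undone by a reset or counted in the last rank of one of the $I$ inserted edges. Hence there are at most $IL+\sum_t(2b_t+1)=O((I+D)L)$ promotions. There are $I$ chains, so the evictions outnumber the promotions by at most $IL$. The resets touch $O(DL)$ edges and list lengths. Each of these operations costs $O(\log\Delta_{\max})$.
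\end{proof}

\end{document}
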